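\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Oe}{\mathcal{O}_{\mathrm{e}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{An elementary approach to the time-time covariance
of half-space last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

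\begin{abstract}
Ferrari and Occelli proved that the point-to-point and the stationary half-space last passage percolation have the same first order correction to the covariance at two close macroscopic times $\tau$ and $1$, with an error $\Or((1-\tau)^{11/15-\eta})$. We give a short proof whose only model-specific input is the independence of the increments of the stationary model. It needs no Fredholm Pfaffians, Riemann--Hilbert analysis, random matrix estimates or localization of geodesics. It also improves the error: up to logarithms, we get $1-\tau$ for general end-points and $(1-\tau)^{4/3}$ for end-points on the diagonal.
\end{abstract}

\section{Introduction}\label{sectIntro}
Last passage percolation (LPP) in half-space is a basic example of a model in the Kardar--Parisi--Zhang (KPZ) class~\cite{KPZ86} which interacts with a boundary. Its fluctuations undergo a transition, found by Baik and Rains~\cite{BR01}, when the weights on the diagonal are increased. In the critical window, the limit laws at a fixed time are known for the point-to-point model~\cite{BBCS18} and for the stationary one~\cite{BFO20,BFO22}. More recently Dauvergne and Zhang~\cite{DZ26} constructed the space-time limit. On the way they obtained joint stationary measures, as well as one-point and two-point tail bounds sharper than the ones needed here.

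For correlations in time, one expects the covariance at two close times to be governed by the stationary model. In full-space this was analyzed in~\cite{FS16} and proven in~\cite{FO19}. Predictions for the half-space KPZ equation are in~\cite{BKLD22}. For half-space LPP the statement is the main theorem of Ferrari and Occelli~\cite{FO24}, and theirs is the only proof we know of. They write the increment between the two times as a variational problem, localize its maximizer, and compare the profile at the first time with two stationary ones. The estimates behind these steps come from steepest descent for a Pfaffian kernel, from a Riemann--Hilbert problem, and from tail bounds for Laguerre ensembles.

In this paper we prove a stronger form of their theorem (Theorem~\ref{thmMain}) without these tools. We join the two end-points by a horizontal segment, a piece of the diagonal and another horizontal segment. On each piece the point-to-point increment is at most the stationary one, so their $L^1$ distance is a difference of expectations. On the diagonal this difference is controlled by the observation that the expected point-to-point passage time is \emph{convex} in the system size. This replaces the variational problem and the localization. On the horizontal segments we need to know that a geodesic touches the diagonal, which follows from an exponential moment identity. The same identity gives the one-point tails, once it is combined with a reflection of the triangle and an average over two values of the diagonal parameter.

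Several ingredients are borrowed. Comparison with stationary models goes back to~\cite{CP15}. In half-space, Lemma~\ref{lemComparison}(a) and the idea of forcing a geodesic to the diagonal by lowering the density are from~\cite{FO24}, where the order of two random variables is also used to bound their distance. The exponential moment identity is due to Rains~\cite{Rai00} in full-space. Its proof from stationarity, and its combination with the Cauchy--Schwarz inequality to control geodesics, are due to Emrah, Janjigian and Sepp\"al\"ainen~\cite{EJS23}; we transfer both to half-space. Coupling proofs of fluctuation bounds were given in~\cite{BCS06,EGO22} for full-space LPP and in~\cite{GT24} for the stationary half-space KPZ equation. What we add is the decomposition along the diagonal with the convexity argument, and the proof of Proposition~\ref{propTails}.

The results are stated in Section~\ref{SectModel}. Section~\ref{SectComparison} contains the comparison inequalities and Section~\ref{SectTails} the tail bounds. The covariance is treated in Section~\ref{SectCovariance}, and a standard random walk estimate is in Appendix~\ref{appRW}. Every statement about LPP that enters the proof of Theorem~\ref{thmMain} is proven below.

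\section{Model and main results}\label{SectModel}
\paragraph{The models.}
We write $\exp(\lambda)$ for the exponential law of rate $\lambda$. Let $\cH=\{(i,j)\in\Z^2\mid 0\leq j\leq i\}$ and let $\xi_{i,j}\sim\exp(1)$, $(i,j)\in\cH$, be independent. For $\alpha\in(-\frac12,\frac12)$ and $\beta\in(-\frac12,\frac12)\cup\{\infty\}$, set $\omega_{0,0}=0$ and
\begin{equation}
\omega_{i,i}=\frac{\xi_{i,i}}{\frac12+\alpha},\qquad
\omega_{i,0}=\frac{\xi_{i,0}}{\frac12+\beta}\quad(i\geq1),\qquad
\omega_{i,j}=\xi_{i,j}\quad(0<j<i).
\end{equation}
These three regions are the diagonal, the axis and the bulk. Let $L^{\alpha,\beta}(q)$ be the maximal weight of an up-right path in $\cH$ from $(0,0)$ to $q$. A maximizing path is a \emph{geodesic}. All the models are built from the same $\xi$, so $L^{\alpha,\beta}(q)$ is non-increasing in $\alpha$ and in $\beta$. For $i>j\geq1$ they satisfy
\begin{equation}\label{eqRec}
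\begin{aligned}
L(j,j)&=\omega_{j,j}+L(j,j-1),\\
L(i,j)&=\omega_{i,j}+\max\{L(i-1,j),L(i,j-1)\}.
\end{aligned}
\end{equation}
The \emph{point-to-point} and the \emph{stationary} model with parameter $\rho=\frac12+\alpha$ are
\begin{equation}
L^{\pp}=L^{\alpha,\infty},\qquad L^{\st}=L^{\alpha,-\alpha}.
\end{equation}

\paragraph{Scaling and known limits.}
Fix $\delta\in\R$ and $\tilde M_1,\tilde M_\tau\geq0$, and let $\alpha=\delta2^{-4/3}N^{-1/3}$. For $\tau\in(0,1)$ and $s\in\{\tau,1\}$ consider the end-points
\begin{equation}
Q_s=\big(sN+M_s(2N)^{2/3},\,sN-M_s(2N)^{2/3}\big),\qquad M_s=(1-\tau)^{2/3}\tilde M_s,
\end{equation}
with coordinates rounded down, and define
\begin{equation}
\cL^*_N(M_s,s)=\frac{L^*(Q_s)-4sN}{2^{4/3}N^{1/3}},\qquad *\in\{\pp,\st\}.
\end{equation}
As $N\to\infty$, $\cL^*_N(0,1)$ converges in distribution to a random variable $\cA^*_\delta(0)$, see~\cite[Theorem~1.7]{BBCS18} and~\cite{BFO20,BFO22}.\footnote{In~\cite{BFO20} the end-point is at rescaled distance $u>0$ from the diagonal. The case $u=0$ follows, since by Lemma~\ref{lemStat} moving it to the diagonal costs $\Or(\sqrt u)$ in $L^2$ as $u\to0$, uniformly for large $N$. In~\cite{FO24} the stationary limit is called $\cA^{\rm st,hs}_\delta(0)$.} This fact is used only to name the limits in Corollary~\ref{corCov}.

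\paragraph{Main results.}
Since $2\Cov(X,Y)=\Var(X)+\Var(Y)-\Var(X-Y)$, the two-time covariance is determined by one-point variances and by
\begin{equation}
V^*_N(\tau)=\Var\big(\cL^*_N(M_1,1)-\cL^*_N(M_\tau,\tau)\big).
\end{equation}

\begin{thm}\label{thmMain}
There is a constant $C$, depending only on $\delta,\tilde M_1,\tilde M_\tau$, such that for all $N$ and $\tau$ with $C/N\leq1-\tau\leq1/C$,
\begin{equation}\label{eqMain}
|V^{\pp}_N(\tau)-V^{\st}_N(\tau)|\leq C(1-\tau)\,|\ln(1-\tau)|^{4/3}.
\end{equation}
If $\tilde M_1=\tilde M_\tau=0$, the right side can be replaced by $C(1-\tau)^{4/3}|\ln(1-\tau)|$.
\end{thm}

In particular, for every $\theta>0$,
\begin{equation}
\limsup_{N\to\infty}|V^{\pp}_N(\tau)-V^{\st}_N(\tau)|=\Or((1-\tau)^{1-\theta})\quad\text{as }\tau\to1.
\end{equation}
This contains the bound of~\cite[Theorem~2.3]{FO24}, where the exponent is $11/15-\eta$. It also contains the one of~\cite[Theorem~6.1]{FO24}, where the exponent $1-\theta$ is reached for $M_\tau=0$. The covariance formulas of~\cite[Theorem~2.1 and Corollary~2.4]{FO24} follow too, the second with a smaller error.

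\begin{cor}\label{corCov}
Let $v^*(s)=s^{2/3}\Var(\cA^*_{\delta s^{1/3}}(0))$ and $C^*_N(\tau)=\Cov(\cL^*_N(0,1),\cL^*_N(0,\tau))$. For all $\tau\in(0,1)$,
\begin{equation}
\lim_{N\to\infty}C^{\st}_N(\tau)=\tfrac12\big(v^{\st}(1)+v^{\st}(\tau)-v^{\st}(1-\tau)\big).
\end{equation}
As $\tau\to1$, both the upper and the lower limit in $N$ of $C^{\pp}_N(\tau)$ are
\begin{equation}
\tfrac12\big(v^{\pp}(1)+v^{\pp}(\tau)-v^{\st}(1-\tau)\big)+\Or\big((1-\tau)^{4/3}|\ln(1-\tau)|\big).
\end{equation}
\end{cor}

\paragraph{Notation.}
The constants $C,c>0$ may change from line to line and never depend on $N$ or $\tau$. We write $X=\Oe(\ell)$ if $\Pb(|X|>t\ell)\leq Ce^{-ct}$ for all $t\geq0$. Such a variable has $L^p$ norm $\Or(\ell)$ for each $p<\infty$. A sum of a fixed number of them is again $\Oe(\ell)$, whatever their joint law.

\section{Comparison inequalities}\label{SectComparison}
In this section and the next, $\alpha$ is a free parameter.

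\subsection{Monotonicity and stationarity of the increments}
Part (a) of the first lemma is essentially~\cite[Proposition~3.3]{FO24}.

\begin{lem}\label{lemComparison}
Let $r\geq0$. Let $L$ and $\tilde L$ be functions on $\{r\leq j\leq i\}$ which solve \eqref{eqRec} for $j>r$, with equal bulk weights and with $\tilde\omega_{j,j}\leq\omega_{j,j}$. Assume that $D=\tilde L-L$ is non-decreasing along the row $j=r$. Then:
\begin{itemize}
\item[(a)] $D(i,j)$ is non-decreasing in $i$ and non-increasing in $j$;
\item[(b)] if the diagonal weights are equal too, $D(j,j)$ is non-decreasing in $j$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $D$ is non-decreasing along the row $j-1$. The first line of \eqref{eqRec} gives $D(j,j)\leq D(j,j-1)$. Let $i>j$ and suppose that $D(i-1,j)\leq D(i-1,j-1)$, so that $D(i-1,j)\leq D(i,j-1)$. By the second line of \eqref{eqRec}, $D(i,j)$ lies between these two numbers:
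\begin{equation}
D(i-1,j)\leq D(i,j)\leq D(i,j-1).
\end{equation}
Induction on $i$ and then on $j$ proves (a). In case (b) we have $D(j+1,j+1)=D(j+1,j)\geq D(j,j)$.
\end{proof}

For given $n\geq1$ and $k\geq0$, let $\Delta^{\alpha,\beta}=L^{\alpha,\beta}(n+k,n)-L^{\alpha,\beta}(n,n)\geq0$. By part (a) with $r=0$,
\begin{equation}\label{eqMono}
\Delta^{\alpha,\beta}\text{ is non-decreasing in }\alpha\text{ and non-increasing in }\beta.
\end{equation}

The next statement is~\cite[Lemma~2.2]{BFO20}, after~\cite{BCS06}. We recall the argument.

\begin{lem}\label{lemStat}
Let $L=L^{\alpha,-\alpha}$. Along any down-right path in $\cH$ which starts on the diagonal and eventually follows the axis, the increments of $L$ are independent, with
\begin{equation}
L(i,j)-L(i-1,j)\sim\exp(\tfrac12-\alpha),\qquad L(i,j)-L(i,j-1)\sim\exp(\tfrac12+\alpha).
\end{equation}
\end{lem}
\begin{proof}
The claim holds for the axis, and any other path is reached from it by adding one site at a time. Adding $(j,j)$ replaces the first increment by the vertical increment $\omega_{j,j}$, which is independent of the others. Adding a bulk site with weight $\omega$ replaces a horizontal and a vertical increment $(I,J)$ by $(\omega+(I-J)^+,\omega+(J-I)^+)$. This pair has the law of $(I,J)$, because $\min\{I,J\}$ is $\exp(1)$ and independent of $I-J$.
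\end{proof}

As in~\cite{EJS23}, stationarity gives one exponential moment of each two-parameter model.

\begin{lem}\label{lemMGF}
For $|\alpha|,|\beta|<\frac12$ and $(m,n)\in\cH$,
\begin{equation}\label{eqMGF}
\E\big(e^{(\alpha+\beta)L^{\alpha,\beta}(m,n)}\big)=\Big(\frac{1+2\beta}{1-2\alpha}\Big)^m\Big(\frac{1+2\alpha}{1-2\beta}\Big)^n.
\end{equation}
\end{lem}
\begin{proof}
Write $L(m,n)=L(m,0)+[L(m,n)-L(m,0)]$. Multiplying the joint density of $\omega_{1,0},\dots,\omega_{m,0}$ by $e^{(\alpha+\beta)L(m,0)}$ changes their rate from $\frac12+\beta$ to $\frac12-\alpha$ and produces the first factor. Under the new law the model is stationary. Hence $L(m,n)-L(m,0)$ is a sum of $n$ independent $\exp(\frac12+\alpha)$ variables, which produces the second factor.
\end{proof}

\subsection{Geodesics touching the diagonal}
By \eqref{eqMono}, $\Delta^{\alpha,\infty}\leq\Delta^{\alpha,-\alpha}$. The following bound in the opposite direction takes the place of~\cite[Proposition~3.7]{FO24}.

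\begin{prop}\label{propCrossing}
Let $0<\e\leq\frac18$, $\alpha\geq-2\e$ and $0\leq k\leq\e n$. Then
\begin{equation}
\Pb\big(\Delta^{\alpha,\infty}<\Delta^{-2\e,2\e}\big)\leq e^{-6\e^3n}.
\end{equation}
\end{prop}
\begin{proof}
Let $q=(n+k,n)$ and $B=\{L^{0,\e}(q)=L^{-2\e,\e}(q)\}$. By the Cauchy--Schwarz inequality and \eqref{eqMGF},
\begin{equation}
\begin{aligned}
\Pb(B)^2&\leq\E\big(e^{\e L^{0,\e}(q)}\big)\,\E\big(e^{-\e L^{-2\e,\e}(q)}\big)
=\Big(1+\frac{4\e^2}{1+4\e}\Big)^{n+k}\Big(1-\frac{4\e^2}{(1-2\e)^2}\Big)^n\\
&\leq e^{4\e^2(n+k)-4\e^2(1+4\e)n}\leq e^{-12\e^3n}.
\end{aligned}
\end{equation}

The two models in $B$ differ only on the diagonal, where $L^{-2\e,\e}$ has the larger weights. So on $B^c$ its geodesic to $q$ visits a point $(r,r)$ with $1\leq r\leq n$. The part of the geodesic after $(r,r)$ avoids the axis, and thus has the same weight in the model $L^{-2\e,\infty}$. Therefore $D=L^{-2\e,\e}-L^{-2\e,\infty}$ satisfies $D(q)\leq D(r,r)$. Lemma~\ref{lemComparison}(b) then gives $D(q)\leq D(n,n)$, which is the middle inequality in
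\begin{equation}
\Delta^{-2\e,2\e}\leq\Delta^{-2\e,\e}\leq\Delta^{-2\e,\infty}\leq\Delta^{\alpha,\infty}\quad\text{on }B^c.
\end{equation}
The other two are instances of \eqref{eqMono}.
\end{proof}

\section{Tail bounds for diagonal end-points}\label{SectTails}
The identity \eqref{eqMGF} controls the upper tail when $\alpha+\beta>0$ and the lower tail when $\alpha+\beta<0$. We bound $L^{\pp}$ and $L^{\st}$ from both sides using one model of each kind.

\begin{prop}\label{propTails}
Let $A\geq1$ and $|\alpha|\leq An^{-1/3}\leq\frac1{40}$. Then, with constants depending only on $A$,
\begin{equation}
L^*(n,n)-4n=\Oe(n^{1/3}),\qquad *\in\{\pp,\st\}.
\end{equation}
\end{prop}
\begin{proof}
Put $\e=An^{-1/3}$. Passage times without argument are taken at $(n,n)$. Let $U=L^{-7\e,8\e}$ and $V=L^{\alpha,-2\e}$. Since $\ln\frac{1+2x}{1-2x}=4x+\Or(|x|^3)$ and $n\e^3=A^3$, the identity \eqref{eqMGF} gives $\E(e^{\e(U-4n)})\leq C$ and $\E(e^{(2\e-\alpha)(4n-V)})\leq C$. As $2\e-\alpha\geq\e$, we get
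\begin{equation}\label{eqUV}
(U-4n)^+=\Oe(1/\e),\qquad(4n-V)^+=\Oe(1/\e).
\end{equation}
We claim that, for a random variable $R=\Oe(1/\e)$,
\begin{equation}\label{eqMidpoint}
V\leq\tfrac12(L^{\pp}+U)+R.
\end{equation}
By monotonicity in the weights, $L^{\pp}\leq L^{\st}\leq V$ and $L^{\pp}\leq U$. So \eqref{eqMidpoint} implies
\begin{equation}
2V-U-2R\leq L^{\pp}\leq L^{\st}\leq U+R,
\end{equation}
and the proposition follows from \eqref{eqUV}.

We now prove \eqref{eqMidpoint}. For $\gamma\in\{\alpha,-7\e\}$, let $G^\gamma_k$ be the maximal weight of a path from $(k,1)$ to $(n,n)$, both ends included, with diagonal parameter $\gamma$. Then $G^\gamma_1=L^{\gamma,\infty}$ and
\begin{equation}
V=\max_{1\leq k\leq n}\{S_k+G^\alpha_k\},\qquad S_k=L^{\alpha,-2\e}(k,0).
\end{equation}
The steps of the walk $S$ have mean $2/(1-4\e)\leq2+9\e$. By Lemma~\ref{lemRW},
\begin{equation}\label{eqS}
S_k\leq(2+10\e)k+R'\quad\text{for all }k,\qquad R'=\Oe(1/\e).
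\end{equation}

The reflection $(i,j)\mapsto(n+1-j,n+1-i)$ preserves the law of the weights in the triangle $\{1\leq j\leq i\leq n\}$. Hence
\begin{equation}
\big(G^\gamma_1-G^\gamma_k\big)_{1\leq k\leq n}\stackrel{(d)}{=}\big(L^{\gamma,\infty}(n,n)-L^{\gamma,\infty}(n,n+1-k)\big)_{1\leq k\leq n}.
\end{equation}
By Lemma~\ref{lemComparison}(a), the vertical increments on the right are at least those of $L^{\gamma,-\gamma}$. By Lemma~\ref{lemStat}, the latter form a random walk with exponential steps of mean $2/(1+2\gamma)\geq2-4\gamma$. Lemma~\ref{lemRW} thus gives
\begin{equation}\label{eqG}
G^\gamma_k\leq L^{\gamma,\infty}-(2-4\gamma-\e)(k-1)+R_\gamma\quad\text{for all }k\leq n,\qquad R_\gamma=\Oe(1/\e).
\end{equation}
Average \eqref{eqG} over the two values of $\gamma$. Using $G^\alpha_k\leq G^{-7\e}_k$, $L^{-7\e,\infty}\leq U$ and $\alpha\leq\e$, we obtain
\begin{equation}
G^\alpha_k\leq\tfrac12(L^{\pp}+U)-(2+11\e)(k-1)+\tfrac12(R_\alpha+R_{-7\e}).
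\end{equation}
Adding \eqref{eqS} proves \eqref{eqMidpoint} with $R=3+R'+\frac12(R_\alpha+R_{-7\e})$.
\end{proof}

\section{First order correction of the covariance}\label{SectCovariance}
\subsection{Proof of Theorem~\ref{thmMain}}
We return to $\alpha=\delta2^{-4/3}N^{-1/3}$ and set
\begin{equation}
\sigma=1-\tau,\qquad\ell=(\sigma N)^{1/3},\qquad h=(\sigma|\ln\sigma|)^{1/3}\leq1.
\end{equation}
The hypothesis of the theorem allows us to take $\sigma$ small and $\ell$ large. Write $Q_s=(n_s+k_s,n_s)$ and $m=n_1-n_\tau$. Then, for a constant $K\geq1$,
\begin{equation}\label{eqGeometry}
N/2\leq n_\tau<n_1\leq N,\qquad\ell^3/2\leq m\leq2\ell^3,\qquad0\leq k_s\leq K\ell^2.
\end{equation}
In particular, Proposition~\ref{propTails} applies to the sizes $m$ and $n_1$ with $A=\max\{1,|\delta|\}$. We decompose
\begin{equation}\label{eqDecomp}
L^*(Q_1)-L^*(Q_\tau)=T^*+\Delta^*_1-\Delta^*_\tau,
\end{equation}
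where $T^*=L^*(n_1,n_1)-L^*(n_\tau,n_\tau)$ and $\Delta^*_s=L^*(Q_s)-L^*(n_s,n_s)$.

\paragraph{Step 1: Increments along the diagonal.}
\begin{lem}\label{lemTime}
We have $T^*-4m=\Oe(\ell)$ for both models, and $\E|T^{\st}-T^{\pp}|\leq C\sigma^{2/3}\ell$.
\end{lem}
\begin{proof}
The function $(i,j)\mapsto L^{\st}(n_\tau+i,n_\tau+j)-L^{\st}(n_\tau,n_\tau)$ solves \eqref{eqRec} with the weights above the row $n_\tau$. Its increments on $j=0$ are independent of these weights, and i.i.d.\ $\exp(\frac12-\alpha)$ by Lemma~\ref{lemStat}. Hence
\begin{equation}\label{eqTimeStat}
T^{\st}\stackrel{(d)}{=}L^{\st}(m,m).
\end{equation}
Lemma~\ref{lemComparison}(b) gives $T^{\pp}\leq T^{\st}$. By concatenation of paths, $T^{\pp}$ is at least the maximal weight of a path from $(n_\tau+1,n_\tau+1)$ to $(n_1,n_1)$, ends included, which has the law of $L^{\pp}(m,m)$. The first claim now follows from Proposition~\ref{propTails}.

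Next we show that $\mu(n)=\E(L^{\pp}(n,n))$ is convex on $n\geq0$. Let $L'$ vanish on the row $j=1$ and solve \eqref{eqRec} above it. This is a copy of $L^{\pp}$ translated by $(1,1)$, and $L^{\pp}-L'$ is non-decreasing along the row $j=1$. By Lemma~\ref{lemComparison}(b) with $r=1$, $L^{\pp}(n,n)-L'(n,n)$ is non-decreasing in $n\geq1$. So is its expectation, which equals $\mu(n)-\mu(n-1)$.

By Lemma~\ref{lemStat}, $\E(L^{\st}(n,n))$ is linear in $n$. Thus $f(n)=\E(L^{\st}(n,n))-\mu(n)$ is concave with $f(0)=0$, and so $f(n_\tau)\geq\frac{n_\tau}{n_1}f(n_1)$. Proposition~\ref{propTails} gives $f(n_1)\leq CN^{1/3}$. Since $T^{\pp}\leq T^{\st}$, we conclude that
\[
\E|T^{\st}-T^{\pp}|=f(n_1)-f(n_\tau)\leq\frac{m}{n_1}f(n_1)\leq C\sigma N^{1/3}=C\sigma^{2/3}\ell.\qedhere
\]
\end{proof}

\paragraph{Step 2: Horizontal increments.}
\begin{lem}\label{lemSpace}
Let $s\in\{\tau,1\}$. We have $\Delta^*_s-2k_s=\Oe(\ell)$ for both models, and $\E|\Delta^{\st}_s-\Delta^{\pp}_s|\leq Ch\ell$.
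\end{lem}
\begin{proof}
We drop the index $s$. Let $h/\ell\leq\e\leq\frac18$ and write $\Delta^\e=\Delta^{-2\e,2\e}$. Since $h/\ell=|\ln\sigma|^{1/3}N^{-1/3}$ and $\sigma$ is small, we have $|\alpha|\leq h/\ell\leq\e$ and $k\leq K\sigma^{2/3}N^{2/3}\leq\e n$. By \eqref{eqMono} and Proposition~\ref{propCrossing},
\begin{equation}\label{eqSandwich}
\Delta^{\pp}\leq\Delta^{\st},\qquad\Delta^\e\leq\Delta^{\st},\qquad\Pb(\Delta^{\pp}<\Delta^\e)\leq e^{-3\e^3N}.
\end{equation}
The variables $\Delta^{\st}$ and $\Delta^\e$ are sums of $k$ independent exponentials, of mean $2/(1-2\alpha)$ and $2/(1+4\e)$ respectively. Therefore
\begin{equation}\label{eqMeans}
|\E(\Delta^{\st})-2k|\leq8Kh\ell,\qquad\E(\Delta^\e)\geq2k-8K\e\ell^2.
\end{equation}
By Lemma~\ref{lemRW}, each of them differs from its mean by $\Oe(\ell)$, uniformly in $\e$. This proves the tail bounds for $\Delta^{\st}$, and hence the upper tail bound for $\Delta^{\pp}$.

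For the lower tail, let $1\leq t\leq\ell/8$ and choose $\e=t/\ell$. Then
\begin{equation}
\Pb(\Delta^{\pp}<2k-16Kt\ell)\leq e^{-3t^3}+\Pb\big(\Delta^\e-\E(\Delta^\e)<-8Kt\ell\big)\leq Ce^{-ct}.
\end{equation}
For $t>\ell/8$ the left side vanishes, because $\Delta^{\pp}\geq0$ and $k\leq K\ell^2$.

Finally, choose $\e=h/\ell$ and let $W=\Delta^{\st}-\Delta^{\pp}$, which we now know to be $\Oe(\ell)$. By \eqref{eqSandwich},
\begin{equation}
0\leq W\leq\Delta^{\st}-\Delta^\e+W\,\Id_{\{\Delta^{\pp}<\Delta^\e\}},
\end{equation}
and the last event has probability at most $\sigma^3$. By \eqref{eqMeans} and the Cauchy--Schwarz inequality, $\E(W)\leq16Kh\ell+C\sigma^{3/2}\ell\leq Ch\ell$.
\end{proof}

\paragraph{Step 3: From expectations to variances.}
Let $X^*=L^*(Q_1)-L^*(Q_\tau)-4m-2k_1+2k_\tau$. By \eqref{eqDecomp} and Lemmas~\ref{lemTime} and~\ref{lemSpace},
\begin{equation}
X^*=\Oe(\ell),\qquad\E|X^{\pp}-X^{\st}|\leq C\kappa\ell.
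\end{equation}
Here $\kappa=h$ in general. If $\tilde M_1=\tilde M_\tau=0$, the horizontal increments vanish and we can take $\kappa=\sigma^{2/3}$.

Let $Z=X^{\pp}+X^{\st}-\E(X^{\pp}+X^{\st})$, which is $\Oe(\ell)$. We split according to whether $|Z|\leq t\ell$, and use the Cauchy--Schwarz inequality on the complement:
\begin{equation}
\begin{aligned}
|\Var(X^{\pp})-\Var(X^{\st})|&=\big|\E\big((X^{\pp}-X^{\st})Z\big)\big|\\
&\leq t\ell\,\E|X^{\pp}-X^{\st}|+\|X^{\pp}-X^{\st}\|_4\,\|Z\|_4\,\Pb(|Z|>t\ell)^{1/2}\\
&\leq C\ell^2(t\kappa+e^{-ct}).
\end{aligned}
\end{equation}
Take $t=|\ln\sigma|/c$ and divide by $2^{8/3}N^{2/3}$. Since $\ell^2=\sigma^{2/3}N^{2/3}$ and $\sigma\leq\kappa$, we get
\begin{equation}
|V^{\pp}_N(\tau)-V^{\st}_N(\tau)|\leq C\sigma^{2/3}\kappa\,|\ln\sigma|.
\end{equation}
The two values of $\kappa$ give the two statements of Theorem~\ref{thmMain}.\qed

\subsection{Proof of Corollary~\ref{corCov}}
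Fix $s\in(0,1]$ and let $n=sN+\Or(1)$. Then $\alpha=(\delta s^{1/3})2^{-4/3}n^{-1/3}+\Or(N^{-4/3})$. The last term multiplies each weight by $1+\Or(N^{-4/3})$, so it does not affect the limit law. Thus $(L^*(n,n)-4n)/(2^{4/3}N^{1/3})$ converges in distribution to $s^{1/3}\cA^*_{\delta s^{1/3}}(0)$. By Proposition~\ref{propTails}, its variance converges to $v^*(s)$.

The identity \eqref{eqTimeStat} holds for every $\tau\in(0,1)$. For $M_1=M_\tau=0$ it gives $V^{\st}_N(\tau)\to v^{\st}(1-\tau)$. Both claims now follow from
\begin{equation}
2C^*_N(\tau)=\Var(\cL^*_N(0,1))+\Var(\cL^*_N(0,\tau))-V^*_N(\tau),
\end{equation}
where for $*=\pp$ we use the diagonal case of Theorem~\ref{thmMain}.\qed

\appendix
\section{A random walk bound}\label{appRW}
\begin{lem}\label{lemRW}
Let $(S_k)_{k\geq0}$ be a random walk with $S_0=0$ and i.i.d.\ exponential steps of mean $a\leq4$. For $0<\e\leq1$ and $x\geq0$,
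\begin{equation}
\Pb\Big(\sup_{k\geq0}\big\{|S_k-ak|-\e k\big\}>x\Big)\leq2e^{-\e x/16}.
\end{equation}
In particular, if $\ell\geq1$ and $k\leq K\ell^2$, then $S_k-ak=\Oe(\ell)$ with constants depending only on $K$.
\end{lem}
\begin{proof}
Let $\lambda=\e/16$. Since $e^{-y}/(1-y)\leq e^{y^2}$ for $|y|\leq\frac12$, we have $\E(e^{\pm\lambda(S_1-a)})\leq e^{\lambda^2a^2}\leq e^{\lambda\e}$. So $e^{\pm\lambda(S_k-ak)-\lambda\e k}$ are positive supermartingales starting at $1$, and the maximal inequality gives the bound. For the last statement take $\e=1/\ell$.
\end{proof}

\end{document}
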